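\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gr}{\mathrm{G}}
\newcommand{\inv}{^{-1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\begin{document}
\title{Likelihood Estimation in Transformation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the family of distributions generated from one smooth positive density by a Lie group of transformations. Our main result is that the likelihood almost surely attains its maximum at every sample size at which an equivariant estimator exists at all. For algebraic actions, the maximizers form a nonempty compact set exactly when the stabilizer of the sample is compact, so the critical sample size does not depend on the density. The estimate then has sub-Gaussian tails and is asymptotically efficient. The only analytic hypothesis is a moment of the score, whose order is sharp. For groups which are not unimodular, the likelihood is multiplied by the modular function; this is Bessel's correction in the location--scale case.

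On flag manifolds, the criterion explains why a unique estimate may exist with probability strictly between $0$ and $1$. On Grassmannians this occurs in exactly one case. For isotropic lines it persists over arbitrarily long ranges of sample sizes, within which a sharp transition takes place.
\end{abstract}
\maketitle

\section{Introduction}
Much of parametric statistics concerns families obtained from one distribution by letting a group act on the sample space. Location and scatter, regression, Kronecker covariance and the basic models for axes and subspaces are of this kind. A first question about any family is how many observations are needed for the maximum likelihood estimate (MLE) to exist. For exponential families there is a classical geometric answer \cite{BN}. For transformation families, answers have been found model by model.

The Grassmannian model of Auderset, Mazza and Ruh \cite{AMR} is a typical case. The observations are $r$-dimensional subspaces of $\R^m$ or $\C^m$, spanned by Gaussian vectors with an unknown covariance. Extending work on $r=1$ \cite{Tyler,KT}, they proved that almost all samples of size $n>m^2/r(m-r)$ have a unique MLE. They also discovered that four random lines in real projective $3$-space have a unique MLE with probability strictly between $0$ and $1$. Consistency and asymptotic normality were obtained in \cite{CM}. For Gaussian group models, invariant theory \cite{AKRS} has led to the exact thresholds of the matrix and tensor normal models \cite{DKH,DM,DMW}. All these results use the explicit density and the geodesic convexity of its negative logarithm. The general asymptotic theory does not decide existence at a given sample size. Even for large samples it requires control of the model at infinity, such as an integrable envelope \cite{Wald} or growth and decay conditions on a Euclidean parameter set \cite{IH}.

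We show that neither convexity nor a condition at infinity is needed. \emph{In a regular transformation model, symmetry of the sample is the only obstruction to maximum likelihood.} This statement is exact, at each sample size, for algebraic actions. For general actions, it holds in the form that the MLE exists whenever some equivariant estimator does. The reason is that, after normalization, the likelihood of a sample is the conditional density of the data along their orbit. It is therefore integrable over the group, however fast the volume of the group grows. A Sobolev inequality converts integrability into decay.

The two ingredients have separate histories. The integrability is the propriety of the right Haar posterior \cite{Eaton}, or the dissipative half of Hopf's decomposition \cite{AP}. The use of moments of order larger than the dimension to control a likelihood process is taken from \cite{IH}, and the decay of smooth integrable functions on homogeneous spaces is studied in \cite{KSS}. The closest earlier criteria are algebraic: Popov's theorem on generically closed orbits \cite{Popov}, which underlies \cite{DMW}, and Schofield's theorem on the stability of Schur roots \cite{Schofield}. They concern particular convex functions, whereas our density is arbitrary. In return, we do not track how the constants in our tail bound depend on the dimension, as is done for Tyler's estimator in \cite{FM}, and we treat uniqueness only where convexity is available.

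Section 2 describes the model. Section 3 states the existence criterion, Theorem~\ref{main}, and shows by examples that its hypotheses are sharp. The proof occupies Section 4. Theorem~\ref{rate} of Section 5 gives the tail bound and efficiency. Section 6 deals with flag manifolds. Finally, Theorems~\ref{grass} and~\ref{isotropic} of Section 7 find the critical sizes for Grassmannians and for isotropic lines.

\section{The statistical model}
\subsection{Transformation families}
Let $G$ be a second countable Lie group acting smoothly on a manifold $M$. Let $P$ be a probability measure on $M$ whose density, in local charts, is positive and of class $C^1$, and let $P_g$ be its image under $g\in G$. We assume that $K=\{g\mid P_g=P\}$ is compact. The family $(P_g)$ is then parametrized without repetition by $\Theta=G/K$, on which $G$ acts properly. Let $o$ be the base point and $d\ge1$ the dimension of $\Theta$.

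Fix an invariant Riemannian metric on $\Theta$; different components are at infinite distance. We regard functions on $\Theta$ also as functions on $G$, and normalize the left Haar measure $dg$ so that it projects to the Riemannian volume. The \emph{score} of $y\in M$ is the gradient $s(y)$ at $o$ of $\theta\mapsto\log(dP_\theta/dP)(y)$. Our standing hypothesis is
\begin{equation}\label{score}
\int_M|s|^p\,dP<\infty\qquad\text{for some $p>d$ with $p\ge2$.}
\end{equation}
It involves one parameter value only, and is automatic if $M$ is compact.

We call the action \emph{algebraic} if $G$ has finite index in the real points of a linear algebraic group acting on a smooth real variety, of which $M$ is a connected open invariant subset. In that case the orbits in $M^n$ are locally closed, and the stabilizers have finitely many components \cite[Section 3.1]{Zimmer}.

\subsection{Maximum likelihood estimates}
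Let $x=(x_1,\ldots,x_n)\in M^n$ be a sample and $G_x=\{g\mid gx_i=x_i\text{ for all }i\}$ its \emph{stabilizer}. Put
\[
L_x(g)=\prod_{i=1}^n\frac{dP_g}{dP}(x_i),\qquad
\Lambda_x(g)=\chi(g)L_x(g),\qquad \chi(g)=|\det\Ad g|.
\]
These are functions on $\Theta$, equal to $1$ at $o$. An \emph{estimate} is a maximizer of $\Lambda_x$. If $G$ is unimodular, for instance reductive or nilpotent, then $\chi=1$ and an estimate is an ordinary MLE. In general $\chi(g)\,dg$ is the image of $dg$ under inversion. Thus $\Lambda_x(g)\,dg$ is the unnormalized posterior for the right Haar prior.

The chain rule gives $\Lambda_x(gh)=\Lambda_x(g)\Lambda_{g\inv x}(h)$. Hence estimates move with the sample, $G_x$ permutes the estimates of $x$, and
\begin{equation}\label{gradient}
|\nabla\log\Lambda_x|(g)=|S(g\inv x)|,\qquad
S(x)=\nabla\log\chi(o)+\sum_{i=1}^ns(x_i).
\end{equation}
By equivariance we may take $o$ as the true parameter. The symbol $\E$ refers to $P^n$, and $\E_g$ to $P_g^n$, so that $\E[L_x(g)F(x)]=\E_g[F(x)]=\E[F(gx)]$. The letters $c$ and $C$ denote positive constants depending on the model but not on $n$.

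An \emph{equivariant estimator} on an invariant Borel set $\Omega\subseteq M^n$ is a Markov kernel $\kappa$ from $\Omega$ to $\Theta$ such that $\kappa(gx,gD)=\kappa(x,D)$. Ordinary equivariant estimators are the case where each $\kappa(x,\cdot)$ is a point mass.

\section{Existence of the estimate}
\begin{theorem}\label{main}
For any $n\ge1$ and any invariant Borel set $\Omega\subseteq M^n$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] There is an equivariant estimator on an invariant Borel set containing almost all of $\Omega$.
\item[(b)] $\int_G\Lambda_x(g)\,dg<\infty$ for almost all $x\in\Omega$.
\item[(c)] For almost all $x\in\Omega$, the function $\Lambda_x$ tends to $0$ at infinity. In particular, it attains its maximum.
\end{itemize}
They imply the next condition, and are equivalent to it if the orbits in $M^n$ are locally closed.
\begin{itemize}
\item[(d)] $G_x$ is compact for almost all $x\in\Omega$.
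\end{itemize}
\end{theorem}

\begin{corollary}\label{algebraic}
Let the action be algebraic. For almost every sample, the set of estimates is nonempty and compact if and only if the stabilizer is compact. Up to null sets, this event is thus the same for all $P$. It has probability one when $n\ge\dim G$.
\end{corollary}

We postpone the proofs to Section 4 and look first at some examples.

\begin{example}
Let $G$ be the group of Kronecker products $A_1\otimes\cdots\otimes A_k$ of invertible matrices, acting on arrays. For the normal law, the negative log-likelihood is analytic and geodesically convex. So its set of minimizers is nonempty and compact exactly when it is a single point. The sample sizes at which this holds almost surely are listed in \cite{DM,DMW}. By Corollary~\ref{algebraic}, \emph{the MLE exists almost surely at these same sample sizes for every density satisfying \eqref{score}}. This includes arrays with independent logistic entries, and densities with any number of modes.
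\end{example}

\begin{example}\label{affine}
Let $G$ be the affine group $y\mapsto Ay+\mu$ of $\R^m$, so that $\chi=|\det A|$. For the normal law, the estimate consists of the sample mean and the sample covariance with divisor $n-1$. The stabilizer of a generic sample is noncompact for $n\le m$ and trivial for $n>m$. Thus \emph{$m+1$ observations suffice for every density satisfying \eqref{score}, however heavy its tails}.

The factor $\chi$ cannot be omitted. Take $m=1$ and a density proportional to $(1+y^2)^{-1/2}\log^{-2}(2+y^2)$, whose score is bounded. If $\mu=x_1$ and $A\to0$, then $L_x$ is at least of order $|A|\inv\bigl|\log|A|\bigr|^{-2(n-1)}$. So $L_x$ is unbounded for every $n$.
\end{example}

\begin{example}
Let $\R^d$ act on itself by translations, with $d\ge2$. Since $W^{1,d}$ does not embed in $L^\infty$, there are smooth functions $u_k\ge0$ supported in the unit ball about $3ke_1$, with $u_k(3ke_1)=e^k$ and $W^{1,d}$-norm at most $2^{-k}$. Take the density proportional to $u^d$, where $u=(1+|y|^2)\inv+\sum_{k\ge1}u_k$. Its score has a finite moment of order $d$. Translating $x_1$ to $3ke_1$ gives a likelihood at least of order $e^{kd}k^{-2d(n-1)}$. Hence \emph{with $p=d$ in \eqref{score}, the MLE may fail to exist for every sample of every size}.
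\end{example}

\section{The likelihood along an orbit}
Let $\kappa$ be an equivariant estimator on $\Omega$, and let $D\subseteq\Theta$ be compact with nonempty interior. By left invariance, the Haar measure $\gamma_D$ of $\{g\mid\theta\in gD\}$ does not depend on $\theta$. It is positive and finite. Put $\varphi(x)=\kappa(x,D)/\gamma_D$ on $\Omega$, and $\varphi=0$ elsewhere.

\begin{lemma}\label{transport}
For every Borel function $w\ge0$ on $M^n$,
\[
\E\Bigl[\varphi(x)\int_G\Lambda_x(g)\,w(g\inv x)\,dg\Bigr]=\E[\one_\Omega w].
\]
\end{lemma}
\begin{proof}
For $x\in\Omega$, Tonelli's theorem gives
\[
\int_G\varphi(g\inv x)\,dg=\gamma_D\inv\int_G\kappa(x,gD)\,dg=1.
\]
The left side in the lemma equals $\int_G\chi(g)\,\E[\varphi(gx)w(x)]\,dg$. Replacing $g$ by $g\inv$ turns this into $\E[w(x)\int_G\varphi(g\inv x)\,dg]$.
\end{proof}

\begin{lemma}\label{morrey}
For each $q>d$ there are $\rho_0\in(0,1]$ and $C$ such that, for every positive $C^1$ function $u$ on $\Theta$, every $\theta$ and every $0<\rho\le\rho_0$,
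\[
u(\theta)\le C\rho^{-d}\int_{B(\theta,\rho)}u\,\bigl(1+\rho^q|\nabla\log u|^q\bigr).
\]
\end{lemma}
\begin{proof}
For $\theta=o$ this is Morrey's inequality for $u^{1/q}$ in normal coordinates. The group carries $o$ to any other point by an isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a). We may suppose that $\kappa$ is defined on $\Omega$. Take $w=1+|S|^p$, which is integrable by \eqref{score}. By \eqref{gradient}, the inner integral in Lemma~\ref{transport} is
\[
I(x)=\int_\Theta\Lambda_x\,\bigl(1+|\nabla\log\Lambda_x|^p\bigr).
\]
The set $N=\{x\in\Omega\mid I(x)=\infty\}$ is invariant, since $I(h\inv x)=I(x)/\Lambda_x(h)$. By Lemma~\ref{transport}, $\varphi=0$ almost everywhere on $N$. Applying the lemma again with $w=\one_N$ gives $P^n(N)=0$. This proves (b). If $I(x)<\infty$, the part of the integral over $B(\theta,\rho_0)$ tends to $0$ as $\theta\to\infty$. So Lemma~\ref{morrey} proves (c).

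The samples with the property in (b), or in (c), form an invariant Borel set. In the first case the normalized posterior is an equivariant estimator. In the second, so is the normalized volume on $\{\Lambda_x>\frac12\max\Lambda_x\}$. Thus each of (b) and (c) implies (a).

If $\kappa$ is defined at $x$, choose a compact $D$ with $\kappa(x,D)>1/2$. Then $hD$ meets $D$ for every $h\in G_x$, so $G_x$ is compact by properness. Hence (a) implies (d).

Finally, let the orbits be locally closed. Choose a countable base $(B_j)$ of open sets of $M^n$, and put $T_j(x)=\{g\mid g\inv x\in B_j\}$. As $T_j(hx)=hT_j(x)$, the Haar measure $t_j(x)$ of $T_j(x)$ is an invariant Borel function of $x$. On the set where $0<t_j(x)<\infty$ for some $j$, take the least such $j$, and let $\kappa(x,\cdot)$ be the image in $\Theta$ of normalized Haar measure on $T_j(x)$. This is an equivariant estimator. Its domain contains every $x$ with compact stabilizer. Indeed, the orbit of $x$ is locally compact, hence homeomorphic to $G/G_x$. So some $T_j(x)$ is nonempty, open and relatively compact.
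\end{proof}

\begin{proof}[Proof of Corollary~\ref{algebraic}]
The last paragraph shows that the samples with compact stabilizer form an invariant Borel set, to which we apply Theorem~\ref{main}. Conversely, if the set of estimates is nonempty and compact, then $G_x$ preserves it and is compact by properness.

The kernel $G_M$ of the action lies in $K$. Suppose that the stabilizer of $x_1,\ldots,x_k$ has larger dimension than $G_M$. Then its Lie algebra contains an element inducing a nonzero analytic vector field on $M$. Almost surely, this field does not vanish at $x_{k+1}$, and the dimension drops. So for $n\ge\dim G$, the groups $G_x$ and $G_M$ almost surely have the same identity component. As $G_x$ has finitely many components, it is compact.
\end{proof}

\section{Accuracy of the estimate}
Let $\mathcal I$ denote the Fisher information of one observation at $o$.

\begin{theorem}\label{rate}
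Suppose that, for some $n_0$, there is an equivariant estimator $\kappa$ on an invariant set $\Omega\subseteq M^{n_0}$ of positive probability. (This always holds for algebraic actions.) Then, for all $n\ge1$ and $0\le t\le1$,
\begin{equation}\label{tail}
P^n\Bigl(\sup_{\dist(\theta,o)\ge t}\Lambda_x(\theta)\ge e^{-cnt^2}\Bigr)\le Ce^{-cnt^2}.
\end{equation}
In particular, an estimate exists outside an event of exponentially small probability. Any measurable choice $\hat\theta_n$ of estimates is strongly consistent, and $\sqrt n\exp_o\inv(\hat\theta_n)$ converges in law to $N(0,\mathcal I\inv)$.

All of this remains true for $L_x$ in place of $\Lambda_x$, provided that
\begin{equation}\label{moment}
\int_\Omega\int_\Theta\chi(\theta)^\delta\,\kappa(x,d\theta)\,dP^{n_0}(x)<\infty\qquad\text{for some $\delta>0$.}
\end{equation}
\end{theorem}

\noindent\emph{Remark.} For the affine group, \eqref{moment} holds as soon as $P$ has a moment of some positive order: let $\kappa$ select the affine map from a standard simplex to $m+1$ observations. Example~\ref{affine} shows that \eqref{moment} cannot be dropped.

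\medskip
We begin with some standard local facts. The root density is $C^1$ in $\theta$, and the Fisher information is finite and invariant, hence continuous. So the model is differentiable in quadratic mean, the score is centered, and the model is locally asymptotically normal \cite[Lemma 7.6 and Theorem 7.2]{vdV}. Moreover, $\mathcal I$ is nondegenerate. For if the score vanishes identically in the direction of an element $\xi$ of the Lie algebra, the chain rule gives $P_{\exp t\xi}=P$ for all $t$, so $\xi$ is tangent to $K$.

The affinity $H(\theta)=\int(dP_\theta/dP)^{1/2}\,dP$ is continuous, and less than $1$ for $\theta\ne o$. Together with its quadratic expansion at $o$, this gives on each compact set
\begin{equation}\label{affinity}
H(\theta)\le\exp\bigl(-c\min\{\dist(\theta,o)^2,1\}\bigr).
\end{equation}
Lastly, the Marcinkiewicz--Zygmund inequality shows that $W(x)=1+|S(x)|/\sqrt n$ satisfies $\E W^p\le C$.

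\begin{lemma}\label{near}
Fix $q\in(d,p)$ and put $\eta=(1+q/p)/2$. For every compact $F\subseteq\Theta$ there are $c$ and $C$ such that, for $2/\sqrt n\le t\le1$,
\[
\E\sup\{\Lambda_x(\theta)^\eta\mid\theta\in F,\ \dist(\theta,o)\ge t\}\le Ce^{-cnt^2}.
\]
\end{lemma}
\begin{proof}
Let $F'$ consist of the points within distance $1$ of $F$ and at distance at least $t/2$ from $o$. Apply Lemma~\ref{morrey} to $\Lambda_x^\eta$ with $\rho=\rho_0/\sqrt n$. As $\chi$ is bounded on compact sets, the supremum is at most
\[
Cn^{d/2}\int_{F'}L_x(g)^\eta\,W(g\inv x)^q\,dg.
\]
Write the integrand as $(LW^p)^{q/p}(L^{1/2})^{1-q/p}$. By H\"older's inequality, its expectation is at most $(\E W^p)^{q/p}H(g)^{n(1-q/p)}$. Now use \eqref{affinity}. Half of the exponent yields a factor $e^{-cnt^2}$, and the integral of the other half is $O(n^{-d/2})$.
\end{proof}

\begin{lemma}\label{far}
Under the hypothesis of Theorem~\ref{rate}, there are a compact set $F\subseteq\Theta$ and events $A_n\subseteq M^n$ such that, for large $n$,
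\[
P^n(A_n)\ge1-Ce^{-cn},\qquad
\E\Bigl[\one_{A_n}\sup_{\theta\notin F}\Lambda_x(\theta)\Bigr]\le Ce^{-cn}.
\]
Under \eqref{moment}, the same holds for $L_x$.
\end{lemma}
\begin{proof}
Let $\omega=P^{n_0}(\Omega)$. Choose $D$ so large that $B=\{x\in\Omega\mid\kappa(x,D)>1/2\}$ has probability greater than $3\omega/4$. Since $\one_B\le2\gamma_D\varphi$, Lemma~\ref{transport} gives
\begin{equation}\label{block}
\int_G\chi(g)\,\E_g[\one_B(x)\,w(g\inv x)]\,dg\le2\gamma_D\,\E w
\end{equation}
for Borel $w\ge0$ on $M^{n_0}$. Let $F_0=\{go\mid gD\cap D\ne\emptyset\}$, a compact set. If $go\notin F_0$, then $g\inv B\subseteq\Omega\setminus B$, whence
\[
\tau(g):=P_g^{n_0}(B)\le\omega/4.
\]

Cut the sample into $k=\lfloor n/n_0\rfloor$ blocks of length $n_0$ and a remainder. Let $A_n$ be the event that at least $\omega k/2$ blocks lie in $B$. Hoeffding's inequality gives the first assertion.

Let $F$ be the closed $1$-neighborhood of $F_0$, and put $v=1+|s|^p$. By \eqref{gradient} and Lemma~\ref{morrey} with $q=p$,
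\begin{equation}\label{farbound}
\E\Bigl[\one_{A_n}\sup_{\theta\notin F}\Lambda_x(\theta)\Bigr]
\le Cn^p\sum_{i=1}^n\int_{go\notin F_0}\chi(g)\,\E_g[\one_{A_n}v(g\inv x_i)]\,dg.
\end{equation}
Let $B_j$ be the event that block $j$ lies in $B$. Let $A_{ij}$ be the event that at least $\omega k/2-2$ blocks lie in $B$, not counting block $j$ or a block containing $x_i$. For each $i$,
\[
\one_{A_n}\le\sum_{j=1}^k\one_{B_j}\one_{A_{ij}}.
\]
The event $A_{ij}$ is independent of block $j$ and $x_i$. For $go\notin F_0$, Hoeffding's inequality gives $P_g^n(A_{ij})\le Ce^{-cn}$. Furthermore, by \eqref{block},
\[
\int_G\chi(g)\,\E_g[\one_{B_j}v(g\inv x_i)]\,dg\le2\gamma_D\int_Mv\,dP.
\]
Here one takes $w=v(x_i)$ if $x_i$ belongs to block $j$, and otherwise uses independence and $w=1$. So \eqref{farbound} is at most $Cn^{p+2}e^{-cn}$, and the polynomial factor is absorbed by decreasing $c$.

For $L_x$, the factor $\chi(g)$ is absent from \eqref{farbound} and has to be recovered. If $gx\in B$, then $\kappa(x,g\inv D)>1/2$, so $\int\chi^\delta\,d\kappa(x,\cdot)\ge c\,\chi(g)^{-\delta}$. By \eqref{moment} and Markov's inequality, $\tau(g)\le C\chi(g)^\delta$. Fix an integer $N\ge1/\delta$. As $\tau\le1$, we get $\tau(g)^N\le C\chi(g)$. Single out $N$ of the blocks counted by $A_{ij}$ and apply Hoeffding's inequality to the rest. For large $n$ and $go\notin F_0$, this gives
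\[
P_g^n(A_{ij})\le Ck^N\tau(g)^Ne^{-cn}\le Cn^N\chi(g)e^{-cn},
\]
and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
When $nt^2$ is bounded, \eqref{tail} holds by the choice of $C$. Otherwise it follows from Lemmas~\ref{near} and~\ref{far} and Markov's inequality. Since $\Lambda_x(o)=1$ and closed balls are compact, \eqref{tail} gives existence, strong consistency and tightness of $\sqrt n\dist(\hat\theta_n,o)$.

Put $Z_n(u)=\Lambda_x(\exp_o(u/\sqrt n))$ for $u\in T_o\Theta$. By local asymptotic normality, its finite-dimensional laws converge to those of $\exp(\langle u,Y\rangle-\frac12\langle u,\mathcal Iu\rangle)$, with $Y\sim N(0,\mathcal I)$. By \eqref{gradient} and $\E W^p\le C$, the $W^{1,p}$-norm of $Z_n^{1/p}$ on a fixed ball has bounded $p$-th moment. As $p>d$, this space embeds compactly in the continuous functions. So $Z_n$ converges in law uniformly on balls. The argmax theorem \cite[Corollary 5.58]{vdV} gives the limit $\mathcal I\inv Y$. This argument and Lemma~\ref{near} apply without change to $L_x$.
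\end{proof}

\section{Flag manifolds}
Let $G$ be the identity component of the real points of a semisimple algebraic group, without compact factors, and $K$ a maximal compact subgroup. Write $G=\exp(\mathfrak p)K$ for the Cartan decomposition. Let $M=G/Q$, where $Q$ is a parabolic subgroup containing no simple factor, and let $P$ be the $K$-invariant probability on $M$. The $P_\theta$ are the harmonic measures of the symmetric space $\Theta$. The model of \cite{AMR} is the case where $G=\mathrm{SL}(m,\F)$, with $\F=\R$ or $\C$, and $M$ is the Grassmannian $\Gr(m,r)$ of $r$-dimensional subspaces of $\F^m$.

\begin{theorem}\label{flag}
For almost every sample in $G/Q$, an estimate exists if and only if $G_x$ is reductive, and a unique estimate exists if and only if $G_x$ is compact. For each $n$, the probability that an estimate exists is $0$ or $1$.
\end{theorem}

Thus an intermediate probability can concern uniqueness only. It arises when the stabilizers are reductive, and both compact and noncompact ones occur with positive probability.

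\begin{proof}
For $y\in M$, the cotangent space at $y$ is the nilradical $\mathfrak n_y$ of the Lie algebra of $G_y$. Let $v_y$ be a unit vector spanning its top exterior power, for a scalar product in which $K$ acts orthogonally and $\mathfrak p$ symmetrically. Computing the Jacobian of $g\inv$ at $y$ gives the Poisson kernel
\[
\frac{dP_g}{dP}(y)=\|g\inv v_y\|\inv.
\]
For $\xi\in\mathfrak p$, the function $\log\|e^{-t\xi}v_y\|$ has the form $\frac12\log\sum_jc_je^{-2t\lambda_j}$ with $c_j\ge0$. It is strictly convex unless $v_y$ is an eigenvector of $\xi$. In that case $\exp(\R\xi)$ normalizes $\mathfrak n_y$, and so fixes $y$. Consequently, \emph{if $o$ and $e^\xi o$ are both estimates, then $\exp(\R\xi)\subseteq G_x$}.

We now argue as in \cite{KN}. Suppose that an estimate exists, and translate the sample so that it is $o$. If $h=e^\xi k\in G_x$, then $ho=e^\xi o$ is an estimate, so $e^\xi$ and $k$ belong to $G_x$. Thus $G_x$ is stable under the Cartan involution, hence reductive. If $G_x$ is compact, the same observation excludes a second estimate. With Corollary~\ref{algebraic}, this proves the assertion on uniqueness.

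We next prove existence for reductive stabilizers, adapting an idea of \cite{KSS}. The orbits are locally closed, so the orbit space is countably separated. We can therefore disintegrate $P^n$ into probability measures $\nu$, each carried by one orbit. By uniqueness of the disintegration, for fixed $g$ and almost every $\nu$, the image of $\nu$ under $g$ has density $z\mapsto L_z(g)$ with respect to $\nu$. By continuity in $g$, almost every $\nu$ has this property for all $g$.

Fix such a $\nu$ on an orbit with reductive stabilizers. These are unimodular, so the orbit carries an invariant measure. With respect to it, $\nu$ has a positive density $\psi$, and $L_z(g)=\psi(g\inv z)/\psi(z)$ for almost all $(z,g)$. Choose $z$ for which this holds for almost all $g$, and put $H=G_z$. Then the continuous function $L_z$ is left $H$-invariant and integrable over $H\backslash G$. Both properties pass to translates of $z$. By Mostow's theorem \cite{Mostow}, we may thus assume that $H$ is stable under the Cartan involution.

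Now $Ho$ is a closed totally geodesic submanifold of $\Theta$. The nearest point projection $\pi:\Theta\to Ho$ is $H$-equivariant and $1$-Lipschitz. Let $D=\pi\inv(B(o,1))$. Since $H$ is unimodular and transitive on $Ho$, the Haar measure of $\{h\in H\mid h\theta\in D\}$ is a finite constant independent of $\theta$. Integrating first over $H$, we find that $\int_DL_z<\infty$. The set $D$ contains the open $1$-neighborhood of $\pi\inv(o)$, and $\nabla\log L_z$ is bounded because $M$ is compact. By Lemma~\ref{morrey}, $L_z$ tends to $0$ at infinity on the closed set $\pi\inv(o)$. Every $H$-orbit in $\Theta$ meets this set, so $L_z$ attains its maximum. The same then holds for all samples in the orbit of $z$.

Finally, $G_x$ is reductive exactly when the Killing form of $G$ is nondegenerate on its Lie algebra. On the Zariski open set where $\dim G_x$ is minimal, degeneracy is an algebraic condition on $x$. Since $M^n$ is irreducible, it holds either almost everywhere or almost nowhere.
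\end{proof}

\section{Critical sample sizes}
We first complete the picture begun in \cite{AMR}. Let $e_{2,4}=1.7262\ldots$ be the expected number of real lines meeting four uniformly distributed lines in real projective $3$-space \cite{BL}.

\begin{theorem}\label{grass}
A random sample of size $n$ in the real or complex Grassmannian $\Gr(m,r)$ has a unique estimate with probability zero if $nr(m-r)<m^2-1$, and with probability one if
\[
nr(m-r)\ge m^2-1,
\]
except when $n=4$ and $m=2r\ge4$. In the exceptional cases the probability is zero, unless $\F=\R$ and $r=2$, when it equals $1-e_{2,4}/2\approx0.137$.
\end{theorem}

The reduction in the proof is the castling transform \cite{SK}, used for tensor normal models in \cite{DMW}. Over $\C$, the result can also be extracted from the theory of Schur roots \cite{Schofield}.

\begin{proof}
Let $\mathcal A$ be the algebra of endomorphisms of $\F^m$ preserving each of the subspaces $U_1,\ldots,U_n$ of the sample. The stabilizer consists of its elements of determinant~$1$. It is compact if $\mathcal A$ is a division algebra. Otherwise $\mathcal A$ contains a nontrivial idempotent or a nonzero nilpotent, and either gives an unbounded subgroup. By Theorem~\ref{flag}, we must decide when $\mathcal A$ is a division algebra.

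Put $\Delta=m^2-nr(m-r)$. For $\Delta<0$, almost sure uniqueness is the theorem of \cite{AMR} recalled in the introduction. For $\Delta\ge0$ we prove by induction on $m$ that, almost surely, $\mathcal A$ is not a division algebra if $\Delta\ge2$ and $\mathcal A=\F$ if $\Delta=1$, and also that $\Delta=0$ forces $n=4$. Passing to annihilators preserves $\Delta$ and replaces $\mathcal A$ by its opposite. So we may assume that $r\le m/2$.
\begin{itemize}
\item If $nr<m+r$, then $\Delta\ge r^2+m-r\ge2$. Almost surely $U_1$ is not contained in the proper subspace $U_2+\cdots+U_n$. A rank one projector with image in $U_1$, killing this subspace, belongs to $\mathcal A$.
\item If $nr=m+r$, then $\Delta=r^2$. Almost surely the sample is isomorphic to the $n-1$ summands of $(\F^r)^{n-1}$ and the diagonal. So $\mathcal A\cong\F^{r\times r}$.
\item If $m+r<nr<2m$, represent the sample by the $m\times nr$ matrix $X$ whose blocks are bases of the $U_i$. Almost surely $X$ has rank $m$. The relation $AX=XB$ identifies $\mathcal A$ with the algebra of block diagonal matrices $B$ preserving $\ker X$. The annihilator of $\ker X$ is the kernel of a generic $m'\times nr$ matrix, with $m'=nr-m$ and $r<m'<m$. Transposition therefore identifies $\mathcal A$ with the opposite algebra of a generic sample in $\Gr(m',r)$. As $\Delta$ is unchanged, the induction hypothesis applies.
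\item If $nr\ge2m$, then $\Delta\le m(2r-m)\le0$, and $\Delta=0$ forces $n=4$.
\end{itemize}

For $n=4$ we have $\Delta=(m-2r)^2$, so only the case $m=2r$ remains. Almost surely the sample is isomorphic to the two summands of $\F^r\oplus\F^r$, the diagonal, and the graph of a matrix $T$ with distinct eigenvalues. Then $\mathcal A\cong\F[T]$. This is a field exactly when $r=1$, or when $\F=\R$, $r=2$ and the eigenvalues are not real. For $r=2$, the real transversals of the four lines correspond to the real eigenlines of $T$. Their number is $0$ or $2$, which gives the stated probability.
\end{proof}

The real phenomenon is thus isolated among Grassmannians. It is far from isolated among flag manifolds. Let $M$ be the space of isotropic lines of a quadratic form of signature $(a,b)$, with $a\ge b\ge2$ and $m=a+b$, and let $G=\mathrm{SO}_0(a,b)$. Under $P$, the line is spanned by a pair of independent uniform unit vectors of $\R^a$ and $\R^b$.

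\begin{theorem}\label{isotropic}
Let $p_n$ be the probability that $n\ge3$ random isotropic lines have a unique estimate. Then $p_n=0$ for $n\le b$, $p_n=1$ for $n\ge m-1$, and
\[
0<p_n<1\qquad\text{for }b<n<m-1.
\]
If $m\to\infty$ with $b/m\to\beta>0$ and $n/m\to\gamma$, then $p_n\to1$ for $\gamma>4\beta(1-\beta)$, and $p_n\to0$ for $\gamma<4\beta(1-\beta)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{flag}, $p_n$ is the probability of a compact stabilizer, so it is nondecreasing in $n$. Let $n\le m$, and let $V$ be the span of the lines. Almost surely their Gram matrix $\Gamma$ is nonsingular, with nonzero entries off the diagonal. An isometry fixing the lines multiplies them by scalars $t_i$ with $t_it_j=1$ for $i\ne j$. As $n\ge3$, it is $\pm1$ on $V$. The stabilizer is therefore compact exactly when $V^\perp$ is definite, that is, when $\Gamma$ has $b$ negative or $a$ positive eigenvalues.

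Since $\Gamma$ has zero diagonal, it is indefinite, so neither alternative occurs for $n\le b$. For $n=m-1$, the space $V^\perp$ is a line and hence definite. Every nondegenerate indefinite subspace is spanned by isotropic vectors. So for $b<n<m-1$, the signature $(n-b,b)$ and some signature $(i,j)$ with $i<a$ and $j<b$ both occur on nonempty open sets of samples. This proves the first part.

For the limit, the first part and monotonicity allow us to assume $\beta<\gamma<1$ and $\gamma\ne1-\beta$. Obtain the unit vectors by normalizing the columns of independent standard Gaussian matrices $A$ and $B$, of sizes $a\times n$ and $b\times n$. Then $\Gamma=A^TA/a-B^TB/b+o(1)$ in operator norm, in probability. The matrix $R=(A^TA+B^TB)/m$ has bounded inverse with probability tending to one. With $J=R^{-1/2}B^TBR^{-1/2}/m$, we get
\[
R^{-1/2}\Gamma R^{-1/2}=\frac{m^2}{ab}\,(\beta I-J)+o(1).
\]
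The $b$ nonzero eigenvalues of $J$ are the squared cosines of the principal angles between a fixed $b$-plane and a uniformly distributed $n$-plane $N$ in $\R^m$.

Write $\beta=\sin^2\alpha$ and $\gamma=\sin^2\psi$, with $\alpha\le\pi/4$ and $\alpha<\psi<\pi/2$. By Wachter's theorem \cite{Wachter}, the empirical law of these eigenvalues converges to a law whose support begins at $\sin^2(\psi-\alpha)$. If $\gamma<4\beta(1-\beta)$, then $\psi<2\alpha$ and this number is less than $\beta$. So, with probability tending to one, $\Gamma$ has fewer than $b$ negative eigenvalues. It also has fewer than $a$ positive ones. This is clear if $\gamma<1-\beta$. Otherwise it follows from the same argument for $I-J$, with $\pi/2-\alpha$ in place of $\alpha$. Hence $p_n\to0$.

Now let $\gamma>4\beta(1-\beta)$, so that $\beta<1/2$. All $b$ squared cosines exceed $\beta+\varepsilon$ exactly when $N^\perp$ misses the set of unit vectors whose projection on the $b$-plane has squared length at least $1-\beta-\varepsilon$. For small $\varepsilon$, this set has Gaussian width
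\[
\sqrt m\,\Bigl(\sqrt{(1-\beta)(\beta+\varepsilon)}+\sqrt{\beta(1-\beta-\varepsilon)}+o(1)\Bigr),
\]
which is less than $\sqrt n-c\sqrt m$. Gordon's escape theorem \cite{Gordon} says that a uniform subspace of codimension $n$ misses a set of such width with probability tending to one. Then $\Gamma$ has $b$ negative eigenvalues, and $p_n\to1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKRS} C. Am\'endola, K. Kohn, P. Reichenbach and A. Seigal, \emph{Invariant theory and scaling algorithms for maximum likelihood estimation}, arXiv:2003.13662.
\bibitem{AMR} C. Auderset, C. Mazza and E. A. Ruh, \emph{Grassmannian estimation}, arXiv preprint, September 2008.
\bibitem{AP} N. Avraham-Re'em and G. Peterzil, \emph{The Hopf decomposition of locally compact group actions}, arXiv:2406.17137.
\bibitem{BN} O. Barndorff-Nielsen, \emph{Information and Exponential Families in Statistical Theory}, Wiley, 1978.
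\bibitem{BL} P. B\"urgisser and A. Lerario, \emph{Probabilistic Schubert calculus}, arXiv:1612.06893.
\bibitem{CM} C. Ciobotaru and C. Mazza, \emph{Geometrical and statistical properties of M-estimates of scatter on Grassmann manifolds}, arXiv:1812.11605.
\bibitem{DM} H. Derksen and V. Makam, \emph{Maximum likelihood estimation for matrix normal models via quiver representations}, SIAM J. Appl. Algebra Geom. 5 (2021).
\bibitem{DMW} H. Derksen, V. Makam and M. Walter, \emph{Maximum likelihood estimation for tensor normal models via castling transforms}, arXiv:2011.03849.
\bibitem{DKH} M. Drton, S. Kuriki and P. Hoff, \emph{Existence and uniqueness of the Kronecker covariance MLE}, arXiv:2003.06024.
\bibitem{Eaton} M. L. Eaton, \emph{Group Invariance Applications in Statistics}, IMS, 1989.
\bibitem{FM} C. Franks and A. Moitra, \emph{Rigorous guarantees for Tyler's M-estimator via quantum expansion}, COLT 2020.
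\bibitem{Gordon} Y. Gordon, \emph{On Milman's inequality and random subspaces which escape through a mesh in $\R^n$}, Lecture Notes in Math. 1317, Springer, 1988.
\bibitem{IH} I. A. Ibragimov and R. Z. Has'minskii, \emph{Statistical Estimation: Asymptotic Theory}, Springer, 1981.
\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.
\bibitem{KT} J. T. Kent and D. E. Tyler, \emph{Maximum likelihood estimation for the wrapped Cauchy distribution}, J. Appl. Statist. 15 (1988).
\bibitem{KSS} B. Kr\"otz, E. Sayag and H. Schlichtkrull, \emph{Vanishing at infinity on homogeneous spaces of reductive type}, arXiv:1211.2781.
\bibitem{Mostow} G. D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. 62 (1955).
\bibitem{Popov} V. L. Popov, \emph{Stability criteria for the action of a semisimple group on a factorial manifold}, Math. USSR Izv. 4 (1970).
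\bibitem{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977).
\bibitem{Schofield} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem{Tyler} D. E. Tyler, \emph{Statistical analysis for the angular central Gaussian distribution on the sphere}, Biometrika 74 (1987).
\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.
\bibitem{Wachter} K. W. Wachter, \emph{The limiting empirical measure of multiple discriminant ratios}, Ann. Statist. 8 (1980).
\bibitem{Wald} A. Wald, \emph{Note on the consistency of the maximum likelihood estimate}, Ann. Math. Statist. 20 (1949).
\bibitem{Zimmer} R. J. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.
\end{thebibliography}
\end{document}
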